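\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[top=3cm, bottom=1in, left=1.1in, right=1.1in]{geometry}

\newcommand{\veps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Transition layer and peaked blow-up]{Transition layer and peaked blow-up in the Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

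\begin{document}

\begin{abstract}
We study peaked singularities of the one-dimensional Euler-Poisson system for ions. We show that the transition layer in the cold ion limit of the peaked solitary waves is described by the root of a cubic equation. This gives asymptotics at the peak that are uniform in the ion temperature, convergence in the endpoint spaces once the layer is subtracted, and the exact rate and constant in each of the limits proved by Bae, Moon and Woo. We then settle their blow-up conjecture for the pressureless system. There are smooth data at rest, with density above $1$ and arbitrarily large maximum, whose solutions blow up with the local shape of a peaked solitary wave. Such data are nowhere dense, however. An open and dense subset of all blow-up data produces a single $C^{1/3}$ singularity, as conjectured by Bae, Kim and Kwon.
\end{abstract}

\maketitle

\section{Introduction}
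On the time scale of the ions in an electrostatic plasma, the much lighter electrons are usually taken to be in equilibrium, with density $e^\phi$. In one dimension, the ion density $\rho>0$, the ion velocity $v$ and the electric potential $\phi$ then satisfy
\begin{equation}\label{EP}
\left\{
\begin{array}{l}
\partial_t\rho+\partial_x(\rho v)=0,\\
\rho(\partial_t v+v\partial_x v)+\kappa\partial_x\rho=-\rho\partial_x\phi,\qquad (t\ge0,\ x\in\R),\\
-\partial_x^2\phi=\rho-e^\phi.
\end{array}\right.
\end{equation}
The parameter $\kappa\ge0$ is the ion temperature in units of the electron temperature. The system is called \emph{isothermal} if $\kappa>0$ and \emph{pressureless} if $\kappa=0$.

Smooth solitary waves of \eqref{EP} exist for speeds $\sqrt{1+\kappa}<c<c_\kappa$, and the family ends at $c=c_\kappa$ with a \emph{peaked} wave \cite{Sag,Cor}. Bae, Moon and Woo \cite{BMW} found the leading behavior of this wave at its peak. The velocity has a corner when $\kappa>0$, and a cusp of order $2/3$ when $\kappa=0$. They also proved by compactness that the peaked waves converge as $\kappa\to0$, and they identified a transition layer of thickness $\kappa^{3/4}$ around the peak. Their theorem gives neither a rate of convergence nor the profile of the layer. More recently, periodic waves with corners were constructed for a class of positive pressure laws in \cite{GHHR}.

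Singularities also arise in the initial value problem. For $\kappa=0$, sufficient conditions for $C^1$ blow-up are given in \cite{Liu,BCK,CKKT}. They require a large velocity gradient or a small density at some point. Bae, Kim and Kwon \cite{BKK2} constructed stable blow-up solutions of Burgers type, for which $v$ is exactly $C^{1/3}$ at the blow-up time, and conjectured that generic blow-up is of this type. For $\kappa>0$, see \cite{BCK,BKK} and the small-data result of \cite{HZ}. On the other hand, the numerical solutions in \cite{BMW} suggest that a large density at rest can produce a singularity shaped like the pressureless peaked wave. This is stated there as a conjecture, and it is asked whether an open set of data behaves in this way.

This paper has two aims. The first is to give the sharp quantitative form of the two main theorems of \cite{BMW}. The second is to decide whether, and how often, the singularity of the peaked wave arises from smooth data.

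\subsection{Main results}
Traveling waves $(\rho,v,\phi)(\xi)$, $\xi=x-ct$, solve
\begin{equation}\label{TW}
-c\rho'+(\rho v)'=0,\qquad \rho(v-c)v'+\kappa\rho'=-\rho\phi',\qquad -\phi''=\rho-e^\phi .
\end{equation}
Let $c_0=1.5852\ldots$ be the positive root of $1+c^2=e^{c^2/2}$. For $\kappa>0$, let $c_\kappa$ be the root in $(\sqrt\kappa,\infty)$ of $c^\kappa[1+(c-\sqrt\kappa)^2]=\kappa^{\kappa/2}e^{(c^2-\kappa)/2}$. We use the following facts from \cite[Proposition 1.1, Section 2 and Lemma 5.1]{BMW}.

\begin{proposition}[\cite{BMW}]\label{Known}
For $\kappa\ge0$ and $c=c_\kappa$, there is a unique peaked solitary wave $(\rho_\kappa,v_\kappa,\phi_\kappa)$. It is even, solves \eqref{TW} smoothly for $\xi\neq0$, has negative derivatives for $\xi>0$, and tends to $(1,0,0)$ at infinity. It satisfies
\begin{equation}\label{Integrals}
\begin{gathered}
v=c\Big(1-\frac1\rho\Big),\qquad \phi=\frac{c^2}2\Big(1-\frac1{\rho^2}\Big)-\kappa\ln\rho,\\
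\frac{(\phi')^2}2=\frac{c^2}\rho+\kappa\rho+e^\phi-c^2-\kappa-1 .
\end{gathered}
\end{equation}
As $\xi\to0$, we have $v_\kappa\to v_\kappa^*:=c_\kappa-\sqrt\kappa$ and $\phi_\kappa'\to0$. For small $\kappa>0$, $0<c_0-c_\kappa\le C\sqrt\kappa$.
\end{proposition}

Set $\phi_\kappa^*:=\phi_\kappa(0)$ and $b:=3\sqrt{c_0/2}$. Theorem 1.2 of \cite{BMW} computes limits as $\xi\to0$ with $\kappa$ fixed. Our first theorem is uniform in both variables.

\begin{theorem}\label{ThmLayer}
Let $z=z_\kappa(\xi)$ be the positive root of
\begin{equation}\label{Cubic}
z^3+3\kappa^{1/2}z=4\kappa^{3/4}+b|\xi| .
\end{equation}
There are $\kappa_0,\xi_1,C>0$ such that, for $0\le\kappa\le\kappa_0$ and $0<|\xi|\le\xi_1$, each of the quotients
\[
\frac{v_\kappa^*-v_\kappa}{z^2-\sqrt\kappa},\qquad \frac{z^2\rho_\kappa}{c_0},\qquad \frac{-z^2\phi_\kappa''}{c_0},\qquad
\frac{|\phi_\kappa'|}{\sqrt{2c_0}\,(z-\sqrt\kappa/z)},\qquad
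\frac{\phi_\kappa^*-\phi_\kappa}{\frac12(z^4-\kappa)-\kappa\ln(z^2/\sqrt\kappa)}
\]
differs from $1$ by at most $C(\sqrt\kappa+|\xi|^{2/3})$. The logarithmic term is omitted when $\kappa=0$.
\end{theorem}

When $\kappa=0$, we have $z^2=|b\xi|^{2/3}$, which is the cusp. When $\kappa>0$, we have $z=\kappa^{1/4}q(\xi/\kappa^{3/4})$, where
\[
q(y):=2\sinh\Big(\frac13\operatorname{arsinh}\Big(2+\frac{b|y|}2\Big)\Big)\qquad\text{solves}\qquad q^3+3q=4+b|y| .
\]
We define the layer profiles by
\begin{equation}\label{Profiles}
\begin{gathered}
\mathcal V(y):=|by|^{2/3}-q^2,\qquad \mathcal N(y):=c_0\big(q^{-2}-|by|^{-2/3}\big),\\
\mathcal E(y):=\sqrt{2c_0}\,\sgn (y)\big(|by|^{1/3}-q+q^{-1}\big).
\end{gathered}
\end{equation}

Theorem 1.3 of \cite{BMW} states that $\phi_\kappa-\phi_0$, $v_\kappa-v_0$ and $\rho_\kappa-\rho_0$ tend to zero in $C^{1,\alpha}$, $C^\beta$ and $L^p$, respectively, for $\alpha<1/3$, $\beta<2/3$ and $1\le p<3/2$. Our second theorem shows that the profiles \eqref{Profiles} are the only obstruction at the endpoints.

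\begin{theorem}\label{ThmLimit}
With $y=\xi/\kappa^{3/4}$, define $R_v,R_\rho,R_\phi$ by
\begin{gather*}
v_\kappa-v_0=\kappa^{1/2}\mathcal V(y)+R_v,\qquad
\rho_\kappa-\rho_0=\kappa^{-1/2}\mathcal N(y)+R_\rho,\\
\phi_\kappa'-\phi_0'=\kappa^{1/4}\mathcal E(y)+R_\phi .
\end{gather*}
There are $\kappa_0,C>0$ such that, for $0<\kappa\le\kappa_0$, the following norms on $\R$ satisfy
\[
\|R_v\|_{C^{2/3}}+\|R_\phi\|_{C^{1/3}}+\|R_\rho\|_{L^1}+\|R_\rho\|_{L^{3/2,\infty}}+\|\phi_\kappa-\phi_0\|_{L^\infty}\le C\sqrt\kappa .
\]
\end{theorem}

Below, $[\,\cdot\,]_\alpha$ is the H\"older seminorm on $\R$. We write $f\sim g$ if $f/g\to1$, and $f\simeq g$ if $f/g$ lies between two positive constants.

\begin{corollary}\label{CorRates}
Let $\alpha\in(0,1/3]$, $\beta\in(0,2/3]$ and $p\in[1,3/2)$. As $\kappa\to0$,
\begin{gather*}
\|\phi_\kappa-\phi_0\|_{C^{1,\alpha}}\sim[\mathcal E]_\alpha\,\kappa^{\frac{1-3\alpha}4},\qquad
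\|v_\kappa-v_0\|_{C^\beta}\sim[\mathcal V]_\beta\,\kappa^{\frac{2-3\beta}4},\\
\|\rho_\kappa-\rho_0\|_{L^p}\sim\|\mathcal N\|_{L^p}\,\kappa^{\frac{3-2p}{4p}},
\end{gather*}
and the three constants are finite and positive. Moreover,
\[
\|\rho_\kappa-\rho_0\|_{L^1}\sim 4\|\phi_\kappa'-\phi_0'\|_{L^\infty}\sim3\sqrt{2c_0}\,\kappa^{1/4},\qquad
\|\phi_\kappa-\phi_0\|_{L^\infty}\simeq\|v_\kappa-v_0\|_{L^\infty}\simeq\sqrt\kappa .
\]
\end{corollary}

In particular, the power of $\kappa$ in Theorem \ref{ThmLimit} is optimal. Our proofs do not use Theorems 1.2 and 1.3 of \cite{BMW}. This matters for $v_\kappa$ when $\beta>1/2$. The argument in the arXiv version of \cite{BMW} relies on a bound for difference quotients of $\phi_\kappa$ of order $2\beta$, which holds only for $\beta\le1/2$.

\medskip
We turn to the initial value problem for \eqref{EP} with $\kappa=0$. For $s>3/2$, let
\[
\mathcal D^s:=\{(\tilde\rho,\tilde v):\ \tilde\rho-1\in H^s(\R),\ \tilde v\in H^{s+1}(\R),\ \inf\tilde\rho>0\}.
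\]
By \cite[Theorem 10.1]{LLS}, each datum in $\mathcal D^s$ has a unique local solution with $(\rho-1,v)$ continuous in time in $H^s\times H^{s+1}$. Let $T_*\in(0,\infty]$ be its lifespan. The conjecture in \cite[Section 4]{BMW} asks for a class of data, containing data $(\tilde\rho,0)$ with $\tilde\rho>1$ everywhere and $\tilde\rho$ large at some point, such that
\begin{enumerate}
\item[(C1)] $T_*<\infty$;
\item[(C2)] $v(T_*,\cdot)$ is convex on each side of the blow-up point $x_*$;
\item[(C3)] at $t=T_*$, the singularities of $v$ and $\rho$ have the forms $|x-x_*|^{2/3}$ and $|x-x_*|^{-2/3}$.
\end{enumerate}

If $(\rho,v,\phi)$ solves \eqref{EP}, then so does $(N\rho,v,\phi+\ln N)(\sqrt Nt,\sqrt Nx)$ for any $N>0$. Thus $(N\rho_0,v_0)(\sqrt N\xi)$ is the peaked wave over the background density $N$. Our third theorem proves (C1)--(C3), with the constants of such a wave.

\begin{theorem}\label{ThmPeak}
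Let $\kappa=0$ and $M>0$. There is $\tilde\rho\in1+\bigcap_sH^s(\R)$, with $\tilde\rho>1$ on $\R$ and $\max\tilde\rho>M$, such that the solution with data $(\tilde\rho,0)$ has $T_*<\infty$ and the following properties. At $t=T_*$ it is smooth except at one point $x_*$. We have $\partial_x^2v(T_*,x)>0$ for $x\ne x_*$ near $x_*$. For some $N>0$, as $x\to x_*$,
\begin{equation}\label{PeakProfile}
\begin{gathered}
v(T_*,x_*)-v(T_*,x)\sim v_0^*-v_0\big(\sqrt N(x-x_*)\big)\sim (Nb^2)^{1/3}|x-x_*|^{2/3},\\
\rho(T_*,x)\sim N\rho_0\big(\sqrt N(x-x_*)\big)\sim c_0(N/b)^{2/3}|x-x_*|^{-2/3}.
\end{gathered}
\end{equation}
\end{theorem}

To describe typical blow-up, let $X(t,a)$ be the particle path starting at $a$.

\begin{defi*}
Suppose $T_*<\infty$. A label $a$ is \emph{singular} if $\rho(t,X(t,a))\to\infty$ as $t\nearrow T_*$. The blow-up is \emph{shock-like} if $(T_*-t)\,\partial_xv(t,X(t,a))\to-1$ for every singular label $a$.
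\end{defi*}

Lemma \ref{LemTypes} shows that the only other possible limit is $-2$. It also shows that, for shock-like blow-up, $v(T_*,\cdot)$ is decreasing near each blow-up point and is not $C^{1/2}$ at that point. Hence shock-like blow-up excludes (C3).

\begin{theorem}\label{ThmGeneric}
Let $\kappa=0$ and $s>3/2$, and let $\mathcal B\subset\mathcal D^s$ be the set of data with $T_*<\infty$.
\begin{enumerate}
\item The set $\mathcal S$ of data with shock-like blow-up is open in $\mathcal D^s$. For every $(\tilde\rho,\tilde v)\in\mathcal B$, there are smooth functions $h_j$, supported in a fixed compact set, such that $h_j\to0$ in $H^s$ and $(\tilde\rho+h_j,\tilde v)\in\mathcal S$.
\item If $s>5/2$, there is a set $\mathcal S_1\subset\mathcal S$, open in $\mathcal D^s$ and dense in $\mathcal B$, whose solutions have exactly one singular label $a_*$ and satisfy the following. With $x_*=X(T_*,a_*)$,
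\begin{equation}\label{Shock}
\rho(t,x)\simeq-\partial_xv(t,x)\simeq\frac1{T_*-t+|x-X(t,a_*)|^{2/3}}
\end{equation}
for $(t,x)$ near $(T_*,x_*)$ with $t<T_*$. For some $B>0$, we have $v(T_*,x)-v(T_*,x_*)\sim-B(x-x_*)^{1/3}$ as $x\to x_*$.
\end{enumerate}
\end{theorem}

By (1), the data satisfying (C1) and (C3) are nowhere dense, both in $\mathcal D^s$ and among the data at rest. This answers the question of \cite{BMW} on open sets in the negative. Part (2) proves the conjecture of \cite{BKK2}, with ``generic'' meaning open and dense.

\begin{remark}[The two readings of the conjecture]
Theorem \ref{ThmPeak} proves the conjecture of \cite{BMW} as an existence statement. It is false as a statement about \emph{all} data at rest with $\tilde\rho>1$ and $\max\tilde\rho$ large. Indeed, Theorem \ref{ThmGeneric}(1), applied to the data of Theorem \ref{ThmPeak}, gives such data with shock-like blow-up. The density in Theorem \ref{ThmPeak} is a tall narrow spike on the flank of a low wide hump. We do not determine the behavior of the particular datum $\tilde\rho=1+13\sech x$ simulated in \cite{BMW}, and we do not claim that every large density at rest blows up.
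\end{remark}

\subsection{Strategy of the proof}
For the solitary waves we use the unknown $w=c-v$. The first integral then has an explicit double zero at the peak. Dividing it out shows that a cubic polynomial in $\sqrt w$ has nearly constant derivative. Theorems \ref{ThmLayer} and \ref{ThmLimit} follow from this identity and Gronwall's inequality.

For the initial value problem we use the Jacobian $J=\partial_aX$. It satisfies the equation $J_{tt}+e^\phi J=\tilde\rho$ along particle paths, on which the blow-up criterion of \cite{BCK} is based. The Lagrangian description of wave breaking in cold plasmas goes back to Dawson \cite{Daw}; see \cite{Pan} for a formal discussion of the $|x|^{-2/3}$ density singularity of electron waves. In the spirit of Ebin and Marsden \cite{EM}, we write the Lagrangian system as an ODE in a Hilbert space. The main observation is that this ODE remains smooth when $J$ vanishes, and that it controls $\phi$ uniformly in terms of the $L^2$ norm of the density. A narrow change in $\tilde\rho$ therefore changes $J$ locally while hardly changing $\phi$.

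A peak can form only when $J$ touches zero tangentially in time. In Theorem \ref{ThmPeak} we arrange this by a fixed point argument for the shape of the spike. In Theorem \ref{ThmGeneric} we minimize the lifespan plus a quadratic penalty, a standard device of nonsmooth analysis \cite{CLSW}, and test the minimizer with narrow perturbations. For generic singularities of other equations, obtained by transversality, see \cite{Sch,BC}.

Section \ref{S2} treats the cold ion limit. Section \ref{S3} sets up the Lagrangian flow, and Section \ref{S4} proves Theorems \ref{ThmPeak} and \ref{ThmGeneric}. The Appendix contains an elementary lemma on the cubic \eqref{Cubic}.

\section{Cold ion limit of the peaked solitary waves}\label{S2}
In this section $\veps:=\sqrt\kappa$ is small and, by symmetry, $\xi>0$. Constants are independent of $\kappa$ and $\xi$. We drop the subscript $\kappa$ when no confusion can arise.

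\subsection{Reduction to a scalar equation}
The function $w:=c-v=c/\rho$ increases from $\veps$ to $c$. By \eqref{Integrals},
\begin{equation}\label{wform}
\phi=\frac{c^2-w^2}2+\veps^2\ln\frac wc,\qquad \frac{(\phi')^2}2=cw+\frac{c\veps^2}w+e^\phi-c^2-\veps^2-1 .
\end{equation}
Letting $\xi\to0$ in the second identity gives
\begin{equation}\label{phistar}
e^{\phi^*}=1+(c-\veps)^2 .
\end{equation}
The first identity gives
\[
\psi:=\phi^*-\phi=\int_\veps^w(\sigma-\veps)\Big(1+\frac\veps\sigma\Big)d\sigma=(w-\veps)^2\,\omega\Big(\frac\veps w\Big),
\]
where
\[
\omega(r):=\int_0^1\theta\Big(1+\frac r{r+\theta(1-r)}\Big)d\theta .
\]
Here $\omega(0)=1/2$ and $0\le\omega'\le1$ on $[0,1]$. In particular, $\psi=w^2/2+O(\veps)$. By \eqref{wform} and \eqref{phistar}, $(\phi')^2/2=c(w-\veps)^2/w-e^{\phi^*}(1-e^{-\psi})$. That is,
\begin{equation}\label{Eform}
(\phi')^2=\frac{2c(w-\veps)^2}w\big(1-D_\kappa(w)\big),\qquad D_\kappa(w):=\frac{e^{\phi^*}}c\,w\,\omega\Big(\frac\veps w\Big)\frac{1-e^{-\psi}}\psi .
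\end{equation}
The function $D_0$ is smooth on $[0,c_0]$. Since $w|\omega(\veps/w)-\omega(0)|\le\veps$, and $c$ and $e^{\phi^*}$ are within $O(\veps)$ of their values at $\kappa=0$, we have
\begin{equation}\label{Dest}
0\le D_\kappa(w)\le Cw,\qquad |D_\kappa(w)-D_0(w)|\le C\veps\qquad(\veps<w<c_\kappa).
\end{equation}

Differentiating the first identity in \eqref{wform} gives $-\phi'=(w^2-\veps^2)w'/w$. Hence \eqref{Eform} becomes $(w+\veps)w'=\sqrt{2cw}\,\sqrt{1-D_\kappa(w)}$. Equivalently,
\begin{equation}\label{Theta}
\Theta_\kappa:=w^{3/2}+3\veps w^{1/2}-4\veps^{3/2}\quad\text{satisfies}\quad
\Theta_\kappa'=3\sqrt{\frac{c_\kappa}2}\,\sqrt{1-D_\kappa(w_\kappa)},\quad\Theta_\kappa(0)=0 .
\end{equation}
For $\theta>0$, let $Z_\veps(\theta)$ be the positive root of $Z^3+3\veps Z=4\veps^{3/2}+\theta$. Then
\[
w_\kappa=Z_\veps(\Theta_\kappa)^2,\qquad z_\kappa(\xi)=Z_\veps(b\xi).
\]
The properties of $Z_\veps$ that we need are collected in Lemma \ref{LemCubic}.

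\subsection{Behavior near the peak}
\begin{proof}[Proof of Theorem \ref{ThmLayer}]
By \eqref{Theta}, $\Theta_\kappa\le b\xi$. Lemma \ref{LemCubic}(1) then gives $w_\kappa\le C(\veps+\xi^{2/3})$. We choose $\kappa_0$ and $\xi_1$ so small that $D_\kappa(w_\kappa)\le1/2$ on $(0,\xi_1]$. Write $\eta:=\veps+\xi^{2/3}$. By \eqref{Dest} and \eqref{Theta},
\begin{equation}\label{ThetaEst}
\Theta_\kappa\simeq\xi,\qquad\Theta_\kappa'=b+O(\eta),\qquad\Theta_\kappa=b\xi\,(1+O(\eta))\qquad\text{on }(0,\xi_1].
\end{equation}
The function $f:=Z_\veps^2-\veps$ is increasing and concave, and $f(0)=0$. So $f(\lambda\theta)/f(\theta)$ lies between $1$ and $\lambda$ for all $\lambda,\theta>0$. It follows that
\[
v^*-v=w-\veps=(z^2-\veps)(1+O(\eta)),\qquad w=z^2(1+O(\eta)),\qquad w\simeq z^2 .
\]
The claims for $\rho=c/w$ and $-\phi''=\rho-e^\phi$ follow, since $z^2e^\phi=O(\eta)$. The claim for $\phi'$ follows from \eqref{Eform}. Finally, we integrate the estimate for $\phi'$, using that $\eta$ increases with $\xi$ and that $b\,d\xi=3(z^2+\veps)\,dz$. The main term is
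\[
2\int_{\sqrt\veps}^z\Big(\sigma^3-\frac{\veps^2}\sigma\Big)d\sigma=\frac{z^4-\kappa}2-\kappa\ln\frac{z^2}{\sqrt\kappa},
\]
as required.
\end{proof}

We next compare the waves for $\kappa>0$ and $\kappa=0$.

\begin{proposition}\label{PropNear}
For $0<\xi\le\xi_1$,
\[
|R_v|+|\phi_\kappa-\phi_0|+|v_\kappa-v_0|\le C\veps,\qquad |R_v'|\le C\veps\xi^{-1/3},\qquad|R_\rho|\le C\veps\xi^{-2/3}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{LemCubic}(2) and \eqref{ThetaEst},
\[
|w_\kappa-w_0|\le\big|Z_\veps^2(\Theta_\kappa)-Z_0^2(\Theta_\kappa)\big|+\big|\Theta_\kappa^{2/3}-\Theta_0^{2/3}\big|\le C\veps+C\xi^{-1/3}|\Theta_\kappa-\Theta_0| .
\]
By \eqref{Dest} and \eqref{Theta}, $|\Theta_\kappa'-\Theta_0'|\le C\veps+C|w_\kappa-w_0|$. Since $\xi^{-1/3}$ is integrable, Gronwall's inequality yields
\begin{equation}\label{Gron}
|\Theta_\kappa-\Theta_0|\le C\veps\xi,\qquad|\Theta_\kappa'-\Theta_0'|+|w_\kappa-w_0|\le C\veps .
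\end{equation}
This bounds $v_\kappa-v_0$. It also bounds $\phi_\kappa-\phi_0$, because $\phi=\phi^*-w^2/2+O(\veps)$.

For $m=\pm2$, put $F:=Z_\veps^m$ and $G:=Z_\veps^m-Z_0^m$, and write
\[
P_m:=w_\kappa^{m/2}-w_0^{m/2}-G(b\xi)=\big[F(\Theta_\kappa)-F(\Theta_0)\big]+\big[G(\Theta_0)-G(b\xi)\big].
\]
By \eqref{ThetaEst} with $\kappa=0$, we have $|\Theta_0-b\xi|\le C\xi^{5/3}$ and $|\Theta_0'-b|\le C\xi^{2/3}$. For $\theta\simeq\xi$ and $j=1,2$, Lemma \ref{LemCubic}(2) gives
\[
|F^{(j)}(\theta)|\le C\xi^{m/3-j},\qquad|G^{(j)}(\theta)|\le C\veps\xi^{(m-2)/3-j}.
\]
We apply the mean value theorem to each bracket and to its derivative, and use \eqref{Gron}. This gives
\[
|P_m|\le C\veps\xi^{m/3},\qquad|P_m'|\le C\veps\xi^{m/3-1}.
\]
Now $G(b\xi)=-\veps\mathcal V(y)$ for $m=2$, and $c_0G(b\xi)=\veps^{-1}\mathcal N(y)$ for $m=-2$. Therefore
\[
R_v=c_\kappa-c_0-P_2,\qquad R_\rho=c_0P_{-2}+\frac{c_\kappa-c_0}{w_\kappa}.
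\]
Since $w_\kappa\ge C^{-1}\xi^{2/3}$, the proposition follows.
\end{proof}

\subsection{Far-field estimate and proof of Theorem \ref{ThmLimit}}
\begin{proposition}\label{PropFar}
There is $\lambda>0$ such that, for small $\kappa$ and $\xi\ge\xi_1$,
\[
|\rho_\kappa-\rho_0|+|v_\kappa-v_0|+|v_\kappa'-v_0'|+|\phi_\kappa-\phi_0|\le C\veps e^{-\lambda\xi}.
\]
\end{proposition}

\begin{proof}
Let $u:=1-1/\rho$. For $\xi\ge\xi_1$ we have $0<u\le u_1$, where $u_1<1$ is independent of $\kappa$. By \eqref{Integrals},
\[
\phi=c^2\Big(u-\frac{u^2}2\Big)+\kappa\ln(1-u),\qquad
\frac{(\phi')^2}2=-c^2u+\frac{\kappa u}{1-u}+e^\phi-1=:u^2\,\Gamma(u,c,\kappa).
\]
The function $\Gamma$ is smooth, since $u^2\Gamma$ vanishes to second order at $u=0$. We have $\Gamma(0,c_0,0)=c_0^2(c_0^2-1)/2>0$. Also $\Gamma(u,c_0,0)>0$ for $0<u<1$, because $u_0$ takes all these values and $\phi_0'\ne0$. Moreover, $\partial\phi/\partial u>0$ on $[0,u_1]$ for small $\kappa$. Hence
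\[
(\ln u)'=-F(u,c_\kappa,\kappa),
\]
where $F$ is smooth and $F\ge2\lambda>0$ for $u\in[0,u_1]$ and $(c,\kappa)$ near $(c_0,0)$. In particular, $u_\kappa\le Ce^{-2\lambda\xi}$.

The difference $\ell:=\ln u_\kappa-\ln u_0$ satisfies $|\ell(\xi_1)|\le C\veps$ by \eqref{Gron}, and
\[
|\ell'|\le C\veps+C|u_\kappa-u_0|\le C\veps+Ce^{-2\lambda\xi}|\ell| .
\]
Thus $|\ell|\le C\veps\xi$, and so $|u_\kappa-u_0|\le C\veps e^{-\lambda\xi}$. Each of $\rho-1$, $v$, $v'$ and $\phi$ equals $u$ times a smooth function of $(u,c,\kappa)$, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLimit}]
By Lemma \ref{LemCubic}(2), the correctors satisfy
\[
|\veps\mathcal V(y)|\le C\veps,\qquad|\partial_\xi(\veps\mathcal V(y))|\le C\veps|\xi|^{-1},\qquad|\veps^{-1}\mathcal N(y)|\le C\veps|\xi|^{-4/3}.
\]
We use these bounds and Proposition \ref{PropFar} for $|\xi|\ge\xi_1$, and Proposition \ref{PropNear} for $|\xi|\le\xi_1$. For all $\xi\ne0$, we obtain
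\[
|R_v|\le C\veps,\qquad|R_v'|\le C\veps|\xi|^{-1/3},\qquad|R_\rho|\le C\veps\min\{|\xi|^{-2/3},|\xi|^{-4/3}\},
\]
together with $|\phi_\kappa-\phi_0|\le C\veps e^{-\lambda|\xi|}$. The function $R_v$ is continuous, and the integral of $|\xi|^{-1/3}$ over an interval of length $h$ is at most $Ch^{2/3}$. This proves the estimates for $R_v$, $R_\rho$ and $\phi_\kappa-\phi_0$.

Since $3(q^2+1)q'=b$ for $y>0$, a direct calculation gives $\mathcal E'=-\mathcal N$. The Poisson equation therefore yields
\[
R_\phi'=e^{\phi_\kappa}-e^{\phi_0}-R_\rho=O\big(\veps\min\{|\xi|^{-2/3},|\xi|^{-4/3}\}\big).
\]
As $R_\phi$ is continuous and $R_\phi(0)=0$, we conclude that $\|R_\phi\|_{C^{1/3}}\le C\veps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorRates}]
By Lemma \ref{LemCubic}, $\mathcal V$ is bounded, $|\mathcal V'|\le C|y|^{-1/3}$, $|\mathcal N|\le C\min\{|y|^{-2/3},|y|^{-4/3}\}$, and $\mathcal E(\pm\infty)=0$. Hence the three constants are finite, and they are clearly positive. By scaling, the relevant seminorms and norms of the correctors equal the stated right-hand sides. All remaining terms are of lower order by Theorem \ref{ThmLimit}.

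For $y>0$, the function $\mathcal E'=-\mathcal N$ has the sign of $q^3-by=4-3q$. So $\mathcal E$ increases from $0$ to its maximum $\frac34\sqrt{2c_0}$, attained where $q=4/3$, and then decreases to $0$. Thus $\|\mathcal N\|_{L^1}=4\|\mathcal E\|_{L^\infty}=3\sqrt{2c_0}$. Finally, the lower bounds for $v_\kappa-v_0$ and $\phi_\kappa-\phi_0$ in $L^\infty$ follow at $\xi=0$, from $c_\kappa<c_0$ and \eqref{phistar}.
\end{proof}

\section{The pressureless system in Lagrangian coordinates}\label{S3}
From now on $\kappa=0$.

\subsection{Reduction to an ODE in a Hilbert space}
Let $J:=X_a$, and let $V,\Phi,E$ be the values of $v,\phi,-\partial_x\phi$ at $(t,X(t,a))$. Then \eqref{EP} becomes
\begin{gather}
J_t=V_a,\qquad V_t=E,\qquad (J,V)|_{t=0}=(1,\tilde v),\label{Lag1}\\
\Phi_a+JE=0,\qquad E_a+Je^\Phi=\tilde\rho,\label{Lag2}
\end{gather}
and the Eulerian unknowns are recovered from
\begin{equation}\label{Euler}
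X=a+\int_0^tV\,dt',\qquad(\rho,v,\phi)(t,X)=\Big(\frac{\tilde\rho}J,V,\Phi\Big).
\end{equation}
No division by $J$ occurs in \eqref{Lag1}--\eqref{Lag2}. We work in the space
\[
\mathbb X:=\{(J,V,\Phi,E):\ J-1\in L^2(\R),\ V,\Phi,E\in H^1(\R)\}.
\]
The linearization of \eqref{Lag2} with respect to $(\Phi,E)$ is
\[
\mathcal L_{J,\Phi}(\varphi,\eta):=(\varphi_a+J\eta,\ \eta_a+Je^\Phi\varphi),\qquad\mathcal L_{J,\Phi}:H^1\times H^1\to L^2\times L^2 .
\]

\begin{lemma}\label{LemInv}
Suppose $J\ge0$. Then $\mathcal L_{J,\Phi}$ is an isomorphism, and \eqref{Lag2} has at most one solution $(\Phi,E)\in H^1\times H^1$.
\end{lemma}

\begin{proof}
By the Fourier transform, $\mathcal L_{1,0}$ is an isomorphism. Multiplication by an $L^2$ function is compact from $H^1$ to $L^2$, so $\mathcal L_{J,\Phi}$ is Fredholm of index zero. If $\mathcal L_{J,\Phi}(\varphi,\eta)=0$, then
\[
(\varphi\eta)_a=-J\eta^2-Je^\Phi\varphi^2 .
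\]
Integration gives $J\eta=J\varphi=0$. Hence $\varphi_a=\eta_a=0$, and so $\varphi=\eta=0$. The same argument applies to the difference of two solutions of \eqref{Lag2}, since the exponential is increasing.
\end{proof}

Consider the data $(\tilde\rho,\tilde v)\in(1+L^2)\times H^1$ for which \eqref{Lag2} with $J=1$ has a solution. By Lemma \ref{LemInv} and the implicit function theorem, these data form an open set, on which the solution depends smoothly on $\tilde\rho$. This set contains $\mathcal D^s$, by the solvability of the Poisson equation in \cite{LLS}. For such data, we solve \eqref{Lag1} together with
\begin{equation}\label{ODE}
(\Phi_t,E_t)=-\mathcal L_{J,\Phi}^{-1}\big(V_aE,\ V_ae^\Phi\big).
\end{equation}
This is an ODE with a smooth vector field on the open set $\mathcal U\subset\mathbb X$ where $\mathcal L_{J,\Phi}$ is invertible. It preserves \eqref{Lag2}. We call its maximal solution the \emph{Lagrangian solution}. By standard ODE theory,
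\begin{equation}\label{Smooth}
\begin{gathered}
(t,\tilde\rho,\tilde v)\mapsto(J,V,\Phi,E)\in\mathbb X\\
\text{is smooth on an open subset of }\R\times(1+L^2)\times H^1 .
\end{gathered}
\end{equation}

With $n:=e^\Phi$, the Jacobian satisfies
\begin{equation}\label{Jeq}
J_{tt}+nJ=\tilde\rho,\qquad J|_{t=0}=1,\qquad J_t|_{t=0}=\tilde v'.
\end{equation}
For each label $a$, let $\sC$ and $\sS$ solve $y_{tt}+ny=0$ with initial values $(y,y_t)=(1,0)$ and $(0,1)$, respectively. Let $\sK$ solve $y_{tt}+ny=1$ with zero initial values. Then
\begin{equation}\label{KCS}
J=\tilde\rho\,\sK+\tilde v'\,\sS+\sC .
\end{equation}

\begin{proposition}\label{PropFlow}
Let $s>3/2$ and $(\tilde\rho,\tilde v)\in\mathcal D^s$.
\begin{enumerate}
\item Wherever it is defined, the Lagrangian solution is a smooth function of $t$ and of the datum in $\mathcal D^s$, with values in $(1+H^s)\times(H^{s+1})^3$.
\item For $0\le t<T_*$, we have $J>0$, and \eqref{Euler} gives the solution of \eqref{EP}. If $T_*<\infty$, then the Lagrangian solution exists beyond $T_*$, and $\min_aJ(T_*,a)=0$.
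\item $T_*$ is lower semicontinuous on $\mathcal D^s$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{(1)} Suppose that $(\Phi,E)$ is a smooth function with values in $H^\sigma\times H^\sigma$, for some $\sigma\in[1,s]$. Since $H^\sigma$ is an algebra, the linear equation \eqref{Jeq} shows that $J-1$ is smooth with values in $H^\sigma$. By \eqref{Lag2}, $(\Phi,E)$ is then smooth with values in $H^{\sigma+1}\times H^{\sigma+1}$. We start from $\sigma=1$, by \eqref{Smooth}, and iterate. The claim for $V$ follows from $V_t=E$.

\textit{(2)} Suppose that the Lagrangian solution exists and $J>0$ on $[0,T)$, where $T<\infty$. We claim that it extends beyond $T$. Let $U(\Phi):=(\Phi-1)e^\Phi+1\ge0$. By \eqref{Lag2},
\[
\int JEE_t\,da=\int\Phi E_{at}\,da=-\int\Phi e^\Phi(J_t+J\Phi_t)\,da,\qquad\Big(\frac{E^2}2-e^\Phi\Big)_a=\tilde\rho E .
\]
It follows that
\[
\frac d{dt}\int J\Big(\frac{E^2}2+U\Big)da=\int V_a\Big(\frac{E^2}2+1-e^\Phi\Big)da=-\frac d{dt}\int\frac{\tilde\rho V^2}2\,da .
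\]
Hence $\int J(E^2/2+U)\,da$ is bounded on $[0,T)$. As in \cite{BCK}, this bounds $\|\Phi\|_{L^\infty}$. Indeed,
\[
\Big|\partial_a\int_0^\Phi\sqrt{2U}\Big|=J|E|\sqrt{2U}\le J\Big(\frac{E^2}2+U\Big),
\]
and $\sqrt{2U}$ is not integrable at either $+\infty$ or $-\infty$. Consequently $\int J(E^2+\Phi^2)\,da$ is bounded, and $\|J\|_{L^\infty}$ is bounded by \eqref{Jeq}.

Put $j:=J-1$. For $\zeta\in H^1$, the identity $\zeta^2=J\zeta^2-j\zeta^2$ implies
\begin{equation}\label{zeta}
\|\zeta\|_{L^2}\le\Big(\int J\zeta^2\,da\Big)^{1/2}+\|j\|_{L^2}\|\zeta\|_{L^\infty}.
\end{equation}
Taking $\zeta=\Phi$ and using $j_{tt}=E_a=\tilde\rho-n-nj$, we get $\|j_{tt}\|_{L^2}\le C(1+\|j\|_{L^2})$. So $j$, $j_t$, $E_a$ and $\Phi$ are bounded in $L^2$. Taking $\zeta=E$ in \eqref{zeta} and using $\|E\|_{L^\infty}^2\le2\|E\|_{L^2}\|E_a\|_{L^2}$, we see that $E$ is bounded in $L^2$, and hence so is $\Phi_a=-JE$.

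Thus $(j,V)$ converges in $L^2\times H^1$ as $t\nearrow T$, and $J(T)\ge0$. Any weak $H^1$ limit point $(\Phi_T,E_T)$ of $(\Phi,E)$ solves \eqref{Lag2} with $J=J(T)$. By Lemma \ref{LemInv} and the implicit function theorem, \eqref{Lag2} with $J=J(t)$ has solutions that converge to $(\Phi_T,E_T)$ in $H^1$. By uniqueness, these are $(\Phi,E)(t)$. The solution therefore converges in $\mathbb X$ to a point of $\mathcal U$, which proves the claim.

By (1), $J\to1$ as $|a|\to\infty$, uniformly on compact time intervals. As long as $J>0$, the map $X(t,\cdot)$ is therefore an $H^{s+1}$ diffeomorphism. Inversion and composition are continuous in this class \cite{IKT}, so \eqref{Euler} defines the solution of \eqref{EP} in $H^s\times H^{s+1}$. When $J$ first vanishes, $\rho=\tilde\rho/J$ becomes unbounded. This proves (2).

\textit{(3)} If $T<T_*$, then $\inf_{[0,T]\times\R}J>0$. By (1), this persists for nearby data.
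\end{proof}

\subsection{Two types of singular labels}
Suppose $T_*<\infty$. By Proposition \ref{PropFlow}, the singular labels are the zeros of $J(T_*,\cdot)$, and they form a nonempty compact set. At a singular label $a_*$,
\[
J_a=0,\qquad J_t\le0,\qquad J_{tt}=\tilde\rho(a_*)>0 .
\]
We call $a_*$ \emph{transversal} if $J_t(T_*,a_*)<0$, and \emph{tangential} otherwise. The map $X(T_*,\cdot)$ is nondecreasing and onto. The limits $v(T_*,x)$ and $\rho(T_*,x)\in(0,\infty]$ are given by \eqref{Euler} at every $x$ with a single preimage, hence at all but countably many $x$.

\begin{lemma}\label{LemTypes}
Let $a_*$ be singular, and let $x_*:=X(T_*,a_*)$.
\begin{enumerate}
\item As $t\nearrow T_*$, $(T_*-t)\,\partial_xv(t,X(t,a_*))$ tends to $-1$ if $a_*$ is transversal, and to $-2$ if it is tangential.
\item If the blow-up is shock-like, then $v(T_*,\cdot)$ is strictly decreasing near $x_*$. Either it jumps at $x_*$, or $|v(T_*,x)-v(T_*,x_*)|/|x-x_*|^{1/2}\to\infty$ as $x\to x_*$.
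\item If $s>5/2$ and $a_*$ is transversal with $J_{aa}(T_*,a_*)>0$, then the asymptotics in Theorem \ref{ThmGeneric}(2) hold.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(1)} We have $\partial_xv=J_t/J$, and $J(\cdot,a_*)$ has a simple or a double zero at $T_*$.

\textit{(2)} The preimage of $x_*$ is a point or a compact interval, and it consists of singular labels. So $V_a=J_t<0$ near it. If it is a nontrivial interval, then $v$ jumps. Otherwise $|V(T_*,a)-V(T_*,a_*)|\simeq|a-a_*|$ near $a_*$. On the other hand, $X(T_*,a)-x_*=o(|a-a_*|^2)$, because $J(T_*,\cdot)\in C^1$ and $J=J_a=0$ at $a_*$.

\textit{(3)} Near $(T_*,a_*)$, we have $-J_t\simeq1$ and $J\simeq T_*-t+(a-a_*)^2$. Hence
\[
|X(t,a)-X(t,a_*)|\simeq(T_*-t)|a-a_*|+|a-a_*|^3 .
\]
By Young's inequality, $J\simeq T_*-t+|X(t,a)-X(t,a_*)|^{2/3}$, which gives \eqref{Shock}. At $t=T_*$, we have $X-x_*\sim\frac16J_{aa}(a-a_*)^3$ and $V-V(T_*,a_*)\sim J_t\,(a-a_*)$, with the derivatives evaluated at $(T_*,a_*)$. This gives the last assertion.
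\end{proof}

\section{Peaked and shock-like blow-up}\label{S4}

\subsection{Construction of a peaked singularity}
If $n\equiv1$ and $\tilde v=0$, then $J=\tilde\rho(1-\cos t)+\cos t$. A thin dense layer of ions thus expands, and then returns to $J=1$ at $t=2\pi$. A slow increase of $n$ makes $\sK$ slightly negative near $t=2\pi$, so that a sufficiently dense layer collapses. We choose the layer so that it collapses at exactly one label.

\begin{proof}[Proof of Theorem \ref{ThmPeak}]
Let $T_1:=2\pi+1$. All initial velocities in this proof are zero. We divide the proof into five steps.

\textit{Step 1: the background.} The constant state is a global Lagrangian solution. By \eqref{Smooth}, the Lagrangian solution with $\tilde\rho=1+f$ exists on $[0,T_1]$ whenever $\|f\|_{L^2}$ is small. Moreover, the map $f\mapsto(\Phi,E)\in C([0,T_1];H^1\times H^1)$ has bounded first and second derivatives near $f=0$. Let $(\Phi_1,E_1)$ be its derivative at $f=0$ in the direction
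\[
g(a):=\sech(\nu a+2),\qquad\nu>0 .
\]
Linearizing \eqref{Lag1}--\eqref{Lag2}, we find
\[
E_1=-\partial_a\Phi_1,\qquad\widehat{\Phi_1}(t,k)=\frac{\hat g(k)}{1+k^2}\cos\frac{kt}{\sqrt{1+k^2}} .
\]
The multiplier equals $1-(1+t^2/2)k^2+O(k^4)$, uniformly for $k\in\R$ and $t\in[0,T_1]$. Hence, as $\nu\to0$,
\[
\Phi_1(t,0)=g(0)+(1+t^2/2)\,g''(0)+O(\nu^4),\qquad E_1(t,0)=-g'(0)+O(\nu^3).
\]
It follows that
\begin{align*}
I_1&:=-\int_0^{2\pi}\Phi_1(t,0)\sin t\,(1-\cos t)\,dt=\frac{3\pi^2}2g''(0)+O(\nu^4),\\
I_2&:=-\int_0^{2\pi}E_1(t,0)\cos t\,(1-\cos t)^2\,dt=-2\pi g'(0)+O(\nu^3).
\end{align*}
Since $g''(0)\simeq\nu^2$ and $-g'(0)\simeq\nu$, we can fix $\nu$ so that $I_1>0$ and $I_2>0$.

Let $\mu>0$ be small, and put $\bar\rho:=1+\mu g$. We consider densities $\tilde\rho=\bar\rho+p$ with $\|p\|_{L^2}\le\mu^2$. Constants below are independent of $\mu$ and $p$. Uniformly on $[0,T_1]\times\R$,
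\begin{equation}\label{Expand}
n=1+\mu\Phi_1+O(\mu^2),\qquad E=\mu E_1+O(\mu^2).
\end{equation}
Consequently $\sK=1-\cos t+O(\mu)$ and $\sC=\cos t+O(\mu)$ in $C^2([0,T_1])$, uniformly in $a$.

\textit{Step 2: the critical density.} On $[2\pi-1,2\pi+1]$, we have $\sC>1/2$. Hence the equation
\begin{equation}\label{tau}
\int_0^{\tau}\sC(t,a)\,dt=0
\end{equation}
has a unique root $\tau(a)$ in this interval, and $\tau(a)=2\pi+O(\mu)$. Let $|a|\le\mu$. Then $n(t,a)=1+\mu\Phi_1(t,0)+O(\mu^2)$. Applying Duhamel's formula to $\sK_{tt}+\sK=1-(n-1)\sK$, we obtain
\[
\sK(2\pi,a)=\int_0^{2\pi}\sin t\,(n-1)\,\sK\,dt=-\mu I_1+O(\mu^2).
\]
Since $\sK_t=O(\mu)$ between $2\pi$ and $\tau(a)$, the same expansion holds for $\sK(\tau(a),a)$. We may therefore define
\begin{equation}\label{rdef}
r(a):=-\frac{\sC(\tau(a),a)}{\sK(\tau(a),a)}=\frac{1+O(\mu)}{\mu I_1},\qquad J^\sharp:=r\,\sK+\sC\qquad(|a|\le\mu).
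\end{equation}

We claim that, for $t\in[0,T_1]$ and $|a|\le\mu$,
\begin{equation}\label{Jsharp}
J^\sharp(t,a)\ge0,\quad\text{with equality exactly when }t=\tau(a).
\end{equation}
On $[0,1]$, we have $\sK_{tt}>0$, so $\sK\ge0$, and $\sC>0$. On $[1,2\pi-1]$, we have $\sK\ge1/3$, $|\sC|\le2$ and $r>6$. On $[2\pi-1,2\pi+1]$, the identity $(\sK_t\sC-\sK\sC_t)_t=\sC$ gives
\[
\Big(\frac{J^\sharp}{\sC}\Big)_t=\frac r{\sC^2}\int_0^t\sC\,dt'.
\]
So $J^\sharp/\sC$ has its strict minimum at $\tau(a)$, where it vanishes. This proves \eqref{Jsharp}.

\textit{Step 3: the fixed point.} Write $r=r[p]$ to show the dependence on $p$. By the implicit function theorem, $\tau(a)$ and $1/r(a)$ are Lipschitz functions of $n(\cdot,a)\in C([0,T_1])$ near $n\equiv1$. By Step 1, $n$ is Lipschitz in the uniform norm as a function of $p\in L^2$. Hence
\[
\sup_{|a|\le\mu}\big|r[p_1]-r[p_2]\big|\le C\mu^{-2}\|p_1-p_2\|_{L^2}.
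\]
Let $\chi(y):=\exp(-y^4/(1-y^2))$ for $|y|<1$, and $\chi(y):=0$ otherwise. Put $\delta:=\mu^7$, and define
\[
\mathcal Tp:=\chi(a/\delta)\,\big(r[p](a)-\bar\rho(a)\big),
\]
extended by zero. Then $\|\mathcal Tp\|_{L^2}\le C\mu^{-1}\delta^{1/2}$, and $\mathcal T$ has Lipschitz constant at most $C\mu^{-2}\delta^{1/2}$. For small $\mu$, $\mathcal T$ is therefore a contraction of the ball $\|p\|_{L^2}\le\mu^2$. Let $p$ be its fixed point. Then $p\ge0$, so $\tilde\rho=\bar\rho+p>1$. Also $\tilde\rho(0)=r(0)>M$ if $\mu$ is small.

To see that $p$ is smooth, let $\mathcal C^m$ be the class of functions on $[0,T_1]\times\R$ whose derivatives $\partial_t^l\partial_a^i$ are continuous for all $l\ge0$ and $i\le m$. By \eqref{Smooth}, $\Phi,E\in\mathcal C^0$. Suppose $\Phi,E\in\mathcal C^m$. Then $\sK,\sC\in\mathcal C^m$, so $\tau$, $r$ and $p$ are of class $C^m$. By \eqref{KCS}, $J\in\mathcal C^m$, and by \eqref{Lag2}, $\Phi,E\in\mathcal C^{m+1}$. Hence $p\in C_c^\infty$, and $(\tilde\rho,0)\in\mathcal D^s$ for all $s$.

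By \eqref{KCS},
\begin{equation}\label{Convex}
J=\big(1-\chi(a/\delta)\big)(\bar\rho\,\sK+\sC)+\chi(a/\delta)\,J^\sharp,\qquad\bar\rho\,\sK+\sC=1+O(\mu).
\end{equation}
Since $\chi=1$ only at the origin, \eqref{Jsharp} shows that $J>0$ on $[0,T_1]\times\R$ except at $(\tau(0),0)$, where $J=0$. Thus $T_*=\tau(0)$, and $a=0$ is the only singular label.

\textit{Step 4: $\tau'(0)>0$.} By \eqref{Lag2}, $n_a=-nJE$. So $Y:=\sC_a(\cdot,0)$ solves
\[
Y_{tt}+nY=nJE\,\sC,\qquad Y(0)=Y_t(0)=0 .
\]
At $a=0$, we have $J=J^\sharp=r(0)(1-\cos t+O(\mu))$. By \eqref{Expand} and \eqref{rdef}, it follows that $Y=O(1)$ and
\[
Y_{tt}+Y=I_1^{-1}E_1(t,0)\cos t\,(1-\cos t)+O(\mu).
\]
If $Y_{tt}+Y=F$ with zero initial values, then $\int_0^{2\pi}Y\,dt=\int_0^{2\pi}(1-\cos t)F\,dt$. Differentiating \eqref{tau}, we therefore obtain
\[
\tau'(0)=-\frac1{\sC(\tau(0),0)}\int_0^{\tau(0)}Y\,dt=\frac{I_2}{I_1}+O(\mu)>0 .
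\]
We now fix $\mu$.

\textit{Step 5: the profile.} Put $\varrho:=r(0)$ and $\theta:=\tau'(0)$. On the curve $t=\tau(a)$, we have $J^\sharp=J^\sharp_t=0$ and $J^\sharp_{tt}=r(a)$. By \eqref{Convex}, $J-J^\sharp=O(a^4)$. The Taylor expansion of the smooth function $J$ at $(T_*,0)$ is therefore
\[
J=\frac\varrho2\,(t-T_*-\theta a)^2+O\big(|t-T_*|^3+|a|^3\big).
\]
At $t=T_*$, as $a\to0$, this gives
\[
J\sim\frac{\varrho\theta^2}2a^2,\qquad J_a\sim\varrho\theta^2a,\qquad J_t\sim-\varrho\theta a,\qquad J_{ta}\to-\varrho\theta .
\]
Let $x_*:=X(T_*,0)$. Since $X_a=J$ and $V_a=J_t$,
\[
x-x_*\sim\frac{\varrho\theta^2}6a^3,\qquad v(T_*,x_*)-v(T_*,x)\sim\frac{\varrho\theta}2a^2,\qquad\rho(T_*,x)\sim\frac2{\theta^2a^2}.
\]
Set $N:=\varrho/(c_0\theta)$ and recall that $b^2=9c_0/2$. Eliminating $a$ gives the power laws in \eqref{PeakProfile}. By Theorem \ref{ThmLayer} with $\kappa=0$, these agree with the power laws of the rescaled solitary wave. Finally,
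\[
\partial_x^2v=\frac{J_{ta}J-J_tJ_a}{J^3},\qquad J_{ta}J-J_tJ_a\sim\frac{\varrho^2\theta^3}2a^2,
\]
so $\partial_x^2v(T_*,x)>0$ for $x\ne x_*$ near $x_*$. This completes the proof.
\end{proof}

\subsection{Genericity of shock-like blow-up}
By Lemma \ref{LemTypes}, $\mathcal S$ is the set of data in $\mathcal B$ whose singular labels are all transversal. For $s>5/2$, let $\mathcal S_1$ be the set of data in $\mathcal S$ that have exactly one singular label $a_*$ and satisfy $J_{aa}(T_*,a_*)>0$. In view of Lemma \ref{LemTypes}(3), it remains to prove openness and density.

\begin{proof}[Proof of Theorem \ref{ThmGeneric}]
\textit{Step 1: openness.} Let $d\in\mathcal S$ have lifespan $T$, and let $d_j\to d$ in $\mathcal D^s$. At a singular label of $d$, the function $J$ is negative just after $T$. By Proposition \ref{PropFlow}, it follows that $T_*(d_j)\to T$. The singular labels of the $d_j$ remain bounded, and they accumulate only at singular labels of $d$. Hence they are transversal for large $j$, and $\mathcal S$ is open.

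If $d\in\mathcal S_1$, then for large $j$ the Jacobian of $d_j$ at time $T_*(d_j)$ has $J_{aa}>0$ on a fixed interval containing all its zeros. Being nonnegative, it has only one zero. So $\mathcal S_1$ is open.

\textit{Step 2: a penalized minimizer.} Let $d\in\mathcal B$ and $T_0:=T_*(d)$. Choose $L$ such that $J\ge1/2$ for $0\le t\le T_0$ and $|a|\ge L$. Let $\mathcal Y$ be the closure in $H^s\times H^{s+1}$ of $C_c^\infty(-L,L)\times\{0\}$ for part (1), and of $C_c^\infty(-L,L)^2$ for part (2). Let $\eta>0$ be so small that, for $h\in\mathcal Y$ with $\|h\|\le\eta$, the following hold: $d+h\in\mathcal D^s$, its Lagrangian solution exists on $[0,T_0]$, and $J\ge1/4$ for $0\le t\le T_0$ and $|a|\ge L$. On this closed ball we minimize
\[
T_*(d+h)+\sigma\|h\|^2,\qquad\sigma:=2T_0/\eta^2 .
\]
Weak convergence in $\mathcal Y$ implies strong convergence in $H^{s'}\times H^{s'+1}$ for $3/2<s'<s$. By Proposition \ref{PropFlow}(2), the lifespan is the same for $s$ and $s'$. By Proposition \ref{PropFlow}(3), the functional is therefore weakly lower semicontinuous, and a minimizer $h$ exists. Comparison with $0$ gives
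\[
T:=T_*(d+h)\le T_0,\qquad\|h\|^2\le\eta^2/2 .
\]
In particular, all singular labels of $d+h$ lie in $(-L,L)$.

We will show that $d+h\in\mathcal S$ in part (1), and that $d+h\in\mathcal S_1$ in part (2). This suffices, because $\eta$ is arbitrarily small and, by Step 1, $h$ can be replaced by a nearby smooth element of $\mathcal Y$.

Write $d+h=(\tilde\rho,\tilde v)$. For a smooth $\ell=(k,u)\in\mathcal Y$, let $J^\lambda$ be the Jacobian for the datum $d+h+\lambda\ell$, and let $J=J^0$. By minimality, for small $|\lambda|$,
\[
T_*(d+h+\lambda\ell)\ge\gamma(\lambda):=T-2\sigma\lambda\langle h,\ell\rangle-\sigma\lambda^2\|\ell\|^2 .
\]
Hence
\begin{equation}\label{Pos}
J^\lambda(t,a)\ge0\qquad\text{for }0\le t\le\gamma(\lambda),\ a\in\R .
\end{equation}
Let dots denote $\lambda$-derivatives at $\lambda=0$. At a singular label $a_*$, the function $\lambda\mapsto J^\lambda(\gamma(\lambda),a_*)$ has a minimum at $\lambda=0$. Therefore
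\begin{equation}\label{First}
\gamma'(0)\,J_t(T,a_*)+\dot J(T,a_*)=0 .
\end{equation}

\textit{Step 3: narrow perturbations.} Put $\|\ell\|_0:=\|k\|_{L^2}+\|u\|_{H^1}$. By \eqref{Smooth},
\[
|\dot n|+|\dot E|\le C\|\ell\|_0,\qquad|\ddot n|\le C\|\ell\|_0^2\qquad\text{on }[0,T]\times\R .
\]
Differentiating \eqref{Jeq} in $\lambda$, we get
\begin{align*}
\dot J_{tt}+n\dot J&=k-\dot nJ,&(\dot J,\dot J_t)|_{t=0}&=(0,u'),\\
\ddot J_{tt}+n\ddot J&=-2\dot n\dot J-\ddot nJ,&(\ddot J,\ddot J_t)|_{t=0}&=(0,0).
\end{align*}
Fix a singular label $a_*$, and a function $\zeta\in C_c^\infty(\R)$ equal to $1$ near $0$. For real $\alpha,\beta$, $i\in\{0,1\}$ and large $j$, we take
\[
k=\alpha\,(a-a_*)^i\,\zeta(j(a-a_*)),\qquad u=\beta\,\frac{(a-a_*)^{i+1}}{i+1}\,\zeta(j(a-a_*)),
\]
with $\beta=0$ in part (1). Then $\|\ell\|_0\to0$ as $j\to\infty$. For $i=0$, the equations above give the following limits in $C^1([0,T])$:
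\begin{equation}\label{Lim0}
\dot J(\cdot,a_*)\to\alpha\sK+\beta\sS,\qquad\ddot J(\cdot,a_*)\to0,\qquad\dot J(\cdot,a)\to0\quad(a\ne a_*).
\end{equation}
Here and below, $\sK,\sC,\sS$ are evaluated at the label $a_*$. Next, $J_a$ solves
\[
(J_a)_{tt}+nJ_a=\tilde\rho'+nEJ^2,\qquad(J_a,J_{at})|_{t=0}=(0,\tilde v'').
\]
For $i=1$, differentiating this equation in $\lambda$ gives, in the same way,
\begin{equation}\label{Lim1}
\dot J(\cdot,a_*)\to0,\qquad\dot J_a(\cdot,a_*)\to\alpha\sK+\beta\sS .
\end{equation}

\textit{Step 4: transversality.} Suppose that $a_*$ is tangential, and let $F(t,\lambda):=J^\lambda(t,a_*)$. By \eqref{First}, $F$ and its gradient vanish at $(T,0)$. By \eqref{Pos}, the Hessian of $F$ at this point is nonnegative on an open half-plane, and hence on the whole plane. Since $F_{tt}(T,0)=\tilde\rho(a_*)$, we obtain
\[
\dot J(T,a_*)=0,\qquad\dot J_t(T,a_*)^2\le\tilde\rho(a_*)\,\ddot J(T,a_*)
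\]
for every $\ell$. Now \eqref{Lim0} with $(\alpha,\beta)=(1,0)$ yields $\sK(T)=\sK_t(T)=0$. The function $J(\cdot,a_*)-\tilde\rho(a_*)\sK$ thus solves $y_{tt}+ny=0$ with $y(T)=y_t(T)=0$. But it equals $1$ at $t=0$, a contradiction. Hence $d+h\in\mathcal S$, and part (1) is proved.

\textit{Step 5: uniqueness and nondegeneracy.} Let $s>5/2$, with $\mathcal Y$ as chosen for part (2). By Step 4, every singular label is transversal. At a singular label $a_*$,
\begin{equation}\label{Nonzero}
(\sK(T),\sS(T))\ne(0,0).
\end{equation}
Indeed, otherwise \eqref{KCS} would give $\sC(T)=J(T,a_*)=0$, whereas $\sC\sS_t-\sC_t\sS=1$.

Suppose that there is a second singular label $a_1\ne a_*$, and take the perturbations with $i=0$. By \eqref{First} at $a_1$ and \eqref{Lim0}, $\gamma'(0)\to0$. Then \eqref{First} at $a_*$ gives $\alpha\sK(T)+\beta\sS(T)=0$ for all $\alpha,\beta$. This contradicts \eqref{Nonzero}.

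Finally, suppose that $J_{aa}(T,a_*)=0$. The function $G(a,\lambda):=J^\lambda(\gamma(\lambda),a)$ is $C^2$ and nonnegative, and $G=G_{aa}=0$ at $(a_*,0)$. Its Hessian at this point is positive semidefinite, so
\[
0=G_{a\lambda}(a_*,0)=\gamma'(0)\,J_{ta}(T,a_*)+\dot J_a(T,a_*).
\]
Take the perturbations with $i=1$. By \eqref{First} and \eqref{Lim1}, $\gamma'(0)\to0$. Hence $\alpha\sK(T)+\beta\sS(T)=0$ for all $\alpha,\beta$, which again contradicts \eqref{Nonzero}. Thus $d+h\in\mathcal S_1$, and the theorem is proved.
\end{proof}

\section{Appendix}
\begin{lemma}\label{LemCubic}
For $\veps\ge0$ and $\theta>0$, let $Z=Z_\veps(\theta)$ be the positive root of $Z^3+3\veps Z=4\veps^{3/2}+\theta$.
\begin{enumerate}
\item We have $Z^2>\veps$ and $Z^3\le\theta+4\veps^{3/2}\le4Z^3$. The function $Z_\veps^2-\veps$ is increasing and concave in $\theta$, and it tends to $0$ as $\theta\to0$.
\item For each $m\le2$, there is $C$, independent of $\veps$ and $\theta$, such that
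\begin{align*}
|\partial_\theta^jZ_\veps^m|&\le C\theta^{m/3-j}&&(j=1,2),\\
|\partial_\theta^j(Z_\veps^m-Z_0^m)|&\le C\veps\,\theta^{(m-2)/3-j}&&(j=0,1,2).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
The left-hand side of the cubic is increasing in $Z$ and equals $4\veps^{3/2}$ at $Z=\sqrt\veps$. This gives the inequalities and the limit in (1). Implicit differentiation gives
\[
\partial_\theta Z=\frac1{3(Z^2+\veps)},\qquad\partial_\veps Z=\frac{2\sqrt\veps-Z}{Z^2+\veps}.
\]
The quantity $\partial_\theta Z^2=2Z/(3(Z^2+\veps))$ is positive, and it decreases in $Z$ for $Z>\sqrt\veps$. This proves (1).

By induction, $\partial_\theta^jZ^m=Z^{m-3j}Q_j(\veps/Z^2)$, where $Q_j$ is smooth on $[0,1]$. Since $|\partial_\veps Z|\le1/Z$, we obtain
\[
|\partial_\theta^jZ^m|\le CZ^{m-3j},\qquad|\partial_\veps\partial_\theta^jZ^m|\le CZ^{m-2-3j}.
\]
In the stated ranges the exponents are nonpositive, and $Z\ge(\theta/4)^{1/3}$. The first bound in (2) follows at once. The second follows by integrating in $\veps$.
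\end{proof}

\end{document}
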